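\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath,enumerate,geometry,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\Large A Short Proof of the K\H{o}nig-Egerv\'ary Theorem\\
for Paths of Odd Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-15mm}

\begin{abstract}
A graph belongs to ${\cal G}_k$ if, in each of its induced subgraphs,
the packing number and the covering number of the paths of order $k$ agree.
For every odd $k$, Bessy, Ochem, and Rautenbach determined the structure
of the graphs in ${\cal G}_k$ whose cycles all have order at least $k$.
We give a short and self-contained proof of their theorem.
A dimension argument shows that it is enough to test the equality
on subgraphs induced by a cycle and at most $k-1$ further vertices,
where the packing number is found by counting vertices.
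This removes the case analysis of maximum packings
on which the original proof depends.
\end{abstract}

{\small
\begin{tabular}{lp{11.5cm}}
\textbf{Keywords:} & K\H{o}nig-Egerv\'ary theorem; path packing;
$k$-path vertex cover; subdivision; linear independence\\
\textbf{MSC2020:} & 05C70, 05C75
\end{tabular}
}

\section{Introduction}

By the theorem of K\H{o}nig \cite{k} and Egerv\'ary \cite{e},
the edges of a bipartite graph can be covered by as few vertices
as there are edges in a maximum matching.
No other graphs have this property together with all their induced subgraphs.
Bessy, Ochem, and Rautenbach \cite{bor} asked which graphs take the place
of the bipartite graphs when edges are replaced by longer paths.

The purpose of this paper is to simplify the proof of their main theorem.

Graphs are finite and simple, while multigraphs may have loops and parallel edges.
The {\it order} of a path or cycle counts its vertices,
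and the {\it length} counts its edges.
We write $[n]$ for $\{1,\ldots,n\}$, and use the terminology of \cite{bor}.
For a positive integer $k$, a {\it $k$-path} of a graph $G$
is a subgraph of $G$ that is a path of order $k$.
A {\it $k$-matching} is a family of pairwise vertex-disjoint $k$-paths,
and a {\it $k$-vertex cover} is a vertex set that meets all $k$-paths.
Let $\nu_k(G)$ be the largest size of a $k$-matching in $G$,
and let $\tau_k(G)$ be the smallest size of a $k$-vertex cover in $G$,
so that $\nu_k(G)\leq \tau_k(G)$.
The class ${\cal G}_k$ consists of the graphs
all of whose induced subgraphs $F$ satisfy $\nu_k(F)=\tau_k(F)$.

The main theorem of \cite{bor}, Theorem 8 there,
describes for every odd $k$ the graphs in ${\cal G}_k$
without cycles of order less than $k$.
Their blocks with cycles arise from multigraphs
by turning the edges into paths of length $k$,
and only shallow trees may be attached to the new vertices.
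We prove this in full as Theorem \ref{theoremmain}.
It includes the description of ${\cal G}_3$, for which see also \cite{am}.
The description of ${\cal G}_4$ is a separate result of \cite{bor},
which we do not treat.
The cases $k=4$ and $k=5$, with equality required for all subgraphs,
are studied in \cite{mm4,mm5},
and Li and Wang \cite{lw} recently found the counterpart
of the main theorem for even $k$.

The proof in \cite{bor} has separate arguments for blocks that are not cycles,
for cycles with a long path attached, and for cycles with only short paths attached.
The third is the hard one \cite[Lemma 7]{bor}.
It takes a maximum $k$-matching in a minimal counterexample,
and goes through the ways in which consecutive members can use the attached paths.
Li and Wang \cite[Lemma 2.7]{lw} adapt the same analysis to even $k$.
For odd $k$, the cycles with pendant paths that have the hereditary equality
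were also characterized by Mokeev and Malyshev \cite{mmodd},
in terms of the distance condition that appears in our Lemma \ref{lemmalegs};
for this result we rely on the account in \cite{lw}.

Our new ingredient is Lemma \ref{lemmarank}.
It implies that, if the paths leaving a cycle
rule out all minimum $k$-vertex covers of that cycle,
then at most $k-1$ vertices outside the cycle already do so.
These are too few to create room for another $k$-path.
As a result, we never examine the structure of a maximum $k$-matching,
and one lemma serves for all three kinds of blocks.

We begin with two elementary lemmas.
The first is a variant of \cite[Lemmas 1 and 3]{bor}
that removes one cycle at a time instead of working with a whole block.
Its step for forests is standard, see also \cite{bkks}.

\begin{lemma}\label{lemmareduce}
Let $k$ be a positive integer, and let $G$ be a graph.
Suppose that, for every cycle $C$ of $G$, there is an integer $p$
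such that $C$ has order $pk$,
and some set of $p$ vertices of $C$ meets every $k$-path of $G$ that meets $C$.
Then $\nu_k(F)=\tau_k(F)$ for every subgraph $F$ of $G$.
\end{lemma}
{\it Proof:} We use induction on the order of $F$,
and may assume that $F$ has a $k$-path.
It suffices to find a subgraph $T$ of $F$ and an integer $p\geq 1$
such that $T$ contains $p$ disjoint $k$-paths,
and some set of $p$ vertices meets every $k$-path of $F$ that meets $T$,
because then
$$\tau_k(F)\leq p+\tau_k(F-V(T))=p+\nu_k(F-V(T))\leq \nu_k(F).$$
If $F$ has a cycle, then this cycle can serve as $T$.
Otherwise, root the components of $F$, and choose a deepest vertex $x$
for which the tree $T$ formed by $x$ and its descendants has a $k$-path.
All $k$-paths of $F$ that meet $T$ pass through $x$, so we can take $p=1$. $\Box$

\medskip

\noindent Let $\mathbb{Z}_k$ be the group of integers modulo $k$.
For a cycle $C:u_1\ldots u_nu_1$ whose order $n$ is a multiple of $k$,
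we read indices modulo $n$, and let
$$X_r=\{ u_i: i\equiv r \mbox{ mod } k\}\quad\mbox{ for } r\in \mathbb{Z}_k.$$
The second lemma combines \cite[Lemma 2(i),(ii)]{bor}
with a count that is applied to two attached paths in \cite{bor},
and to any number of them in \cite[Lemma 2.5]{lw}.

\begin{lemma}\label{lemmacount}
Let $G\in {\cal G}_k$, and let $C$ be a cycle of order $n\geq k$ in $G$.
\begin{enumerate}[(i)]
\item $n$ is a multiple of $k$.
\item If $F$ is a subgraph of $G$ induced by $V(C)$
and at most $k-1$ further vertices,
then one of the sets $X_r$ is a $k$-vertex cover in $F$.
\end{enumerate}
\end{lemma}
{\it Proof:} A $k$-vertex cover $X$ in a graph containing $C$
has a vertex among any $k$ consecutive vertices of $C$.
Thus $|X|\geq n/k$, with equality only if $X$ consists of every $k$-th vertex of $C$.
In particular, $n/k\leq \tau_k(G[V(C)])=\nu_k(G[V(C)])\leq n/k$, which gives (i).
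A graph $F$ as in (ii) has fewer than $n+k$ vertices.
Hence, $\tau_k(F)=\nu_k(F)\leq n/k$,
and a minimum $k$-vertex cover in $F$ is one of the sets $X_r$. $\Box$

\section{The cycles of the graphs in ${\cal G}_k$}

A {\it leg} of a cycle $C$ {\it at} a vertex $u$ of $C$
is a path that starts in $u$ and has no other vertex on $C$.
Different legs may intersect.
As we shall see, a leg of length $d<k/2$ at $u_a$
prevents the sets $X_{a\pm 1},\ldots,X_{a\pm d}$ from being $k$-vertex covers.
The next lemma bounds the total length of a family of legs
in which the last vertex of every leg rules out a residue of its own.

\begin{lemma}\label{lemmarank}
Let $a_1,\ldots,a_q\in \mathbb{Z}_k$,
and let $d_1,\ldots,d_q$ be positive integers less than $k/2$.
For $i\in [q]$ and $j\in [d_i]$, let $R_{i,j}=\{ a_i-j,a_i+j\}$.
If, for every $i\in [q]$, some element of $R_{i,d_i}$
lies in no $R_{i',j}$ with $(i',j)\not=(i,d_i)$, then
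$$d_1+\cdots+d_q\leq k-1.$$
\end{lemma}
{\it Proof:} Let $e_r$, for $r\in \mathbb{Z}_k$,
be the unit vectors of $\mathbb{R}^k$, and let
$$v_{i,j}=e_{a_i+j}-e_{a_i-j}.$$
These vectors have coordinate sum $0$, so they lie in a space of dimension $k-1$.
It is therefore enough to show that the $v_{i,j}$ with $i\in [q]$ and $j\in [d_i]$
are linearly independent.

Suppose that there is a non-trivial relation $\sum c_{i,j}v_{i,j}=0$ between them,
and choose one for which $m=\max\{ j: c_{i,j}\not=0\mbox{ for some }i\}$ is largest.
By the hypothesis, and since $a_i+d_i\not=a_i-d_i$,
each $v_{i,d_i}$ is non-zero in a coordinate in which all the other vectors vanish.
Hence, $c_{i,d_i}=0$ for every $i$.
The linear map defined by $e_r\mapsto e_{r-1}+e_{r+1}$
sends $v_{i,j}$ to $v_{i,j-1}+v_{i,j+1}$, and so
$$\sum_{i=1}^q\sum_{j=1}^{d_i-1}c_{i,j}\left(v_{i,j-1}+v_{i,j+1}\right)=0.$$
As $v_{i,0}=0$, this is a relation between the same vectors.
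For an index $i$ with $c_{i,m}\not=0$,
it contains $v_{i,m+1}$ with the coefficient $c_{i,m}$,
contrary to the choice of $m$. $\Box$

\medskip

\noindent This allows us to pass from the small subgraphs in Lemma \ref{lemmacount}
to all legs at once.

\begin{lemma}\label{lemmalegs}
Let $k$ be odd, let $G\in {\cal G}_k$,
and let $C$ be a cycle of order at least $k$ in $G$.
There is some $r\in \mathbb{Z}_k$ such that,
for every vertex $u$ in $V(C)\setminus X_r$,
every leg of $C$ at $u$ has length less than ${\rm dist}_C(u,X_r)$.
\end{lemma}
{\it Proof:} Say that a leg $L$ at $u_a$ of length $d$ with $1\leq d<k/2$
{\it excludes} the residues $a\pm j$ for $j\in [d]$.
If $L$ excludes $r$, then $C\cup L$ has a $k$-path that avoids $X_r$.
Indeed, for $r=a-j$, such a path is formed by $u_au_{a+1}\ldots u_{a+k-j-1}$
and the $j$ vertices that follow $u_a$ on $L$,
and the case $r=a+j$ is symmetric.

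Suppose that every residue is excluded by some leg.
Choose a family of such legs that together exclude all residues,
and whose total length is minimum.
If one of these legs loses its last vertex, then some residue is no longer excluded.
This is the hypothesis of Lemma \ref{lemmarank},
so the total length is at most $k-1$.
By Lemma \ref{lemmacount}(ii), some $X_r$ is a $k$-vertex cover
in the subgraph induced by $C$ and these legs.
This is impossible, since one of the legs excludes $r$.

Hence, some residue $r$ is excluded by no leg.
Let $u\in V(C)\setminus X_r$, and let $j={\rm dist}_C(u,X_r)$.
Since $k$ is odd, we have $1\leq j<k/2$.
A leg of length $j$ at $u$ would exclude $r$.
So there is no such leg, and therefore no longer one. $\Box$

\section{The graphs of girth at least $k$ in ${\cal G}_k$ for odd $k$}

The {\it $k$-subdivision} $Sub_k(H)$ of a multigraph $H$
is obtained by inserting $k-1$ new vertices into each edge of $H$, loops included.
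A block of a graph is {\it non-trivial} if it contains a cycle,
that is, if it is $2$-connected.
Note that a path between two vertices of a block stays within that block.

As in \cite{bor}, we write ${\cal G}'_k$ for the class of graphs in ${\cal G}_k$
whose cycles all have order at least $k$,
and ${\cal H}'_k$ for the class of graphs $G$ in which,
for each non-trivial block $B$, there is a multigraph $H$ such that
\begin{enumerate}[(i)]
\item $B=Sub_k(H)$, and
\item the components of $G-V(H)$ that meet $B$ are trees with no $k$-path.
\end{enumerate}

\begin{theorem}[Bessy, Ochem, and Rautenbach \cite{bor}]\label{theoremmain}
If $k$ is a positive odd integer, then ${\cal G}'_k={\cal H}'_k$.
\end{theorem}
{\it Proof:} For $k=1$, both classes contain all graphs, so let $k\geq 3$.

Let $G\in {\cal G}'_k$.
By Lemma \ref{lemmacount}(i), all cycle lengths in $G$ are multiples of $k$.
For each cycle $C$ of $G$, fix a set $X_r$ as in Lemma \ref{lemmalegs},
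and call it $X(C)$.
It divides $C$ into {\it segments} $w_0w_1\ldots w_k$ with $w_0,w_k\in X(C)$,
where $w_0=w_k$ if $C$ has order $k$.
An {\it ear} of $C$ is a path between two distinct vertices of $C$
that has no other vertex and no edge in $C$.

\medskip

\noindent {\bf Claim 1} {\it Both ends of every ear of $C$ lie in $X(C)$.}

\medskip

\noindent If $C$ has length $n$, then an ear of length $\ell$
forms two further cycles with $C$, whose lengths add up to $n+2\ell$.
Thus $k$ divides $2\ell$, and, as $k$ is odd, $\ell\geq k$.
Deleting either end of the ear leaves a leg of length at least $k-1$ at the other end.
By Lemma \ref{lemmalegs}, such a leg can only start in $X(C)$.

\medskip

\noindent {\bf Claim 2} {\it For every segment $w_0w_1\ldots w_k$ of $C$,
the component $K$ of $G-\{ w_0,w_k\}$ containing $w_1\ldots w_{k-1}$
is a tree with no $k$-path.}

\medskip

\noindent For $i\in [k-1]$, let $T_i$ be the component of $G-E(C)$ containing $w_i$.
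By Claim 1, it meets $C$ only in $w_i$.
Hence, the $T_i$ are disjoint,
and $K$ is their union with the path $w_1\ldots w_{k-1}$.
Every path in $T_i$ that starts in $w_i$ is a leg,
and so has length less than $\min\{ i,k-i\}$.
If $T_i$ had a cycle, then a shortest path from $w_i$ to that cycle,
continued around it, would have length at least $k-1$.
Therefore, each $T_i$ is a tree, and so is $K$.
For $i\leq j$, the distance in $K$ between a vertex of $T_i$ and a vertex of $T_j$
is at most
$$(i-1)+(j-i)+(k-j-1)=k-2,$$
which proves the claim.

\medskip

\noindent Now, let $B$ be a non-trivial block of $G$.
If $B$ is a cycle, then we divide it into its segments.
Otherwise, the edges of $B$ are partitioned into paths
whose ends have degree at least $3$ in $B$,
and whose internal vertices have degree $2$ in $B$.
Each such path $Q$ lies on a cycle $C$ of $B$.
An end $u$ of $Q$ is incident with an edge of $B$ outside $E(C)$,
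and this edge extends to an ear of $C$, because $B-u$ is connected.
By Claim 1, both ends of $Q$ lie in $X(C)$,
so we can divide $Q$ into segments of $C$.
In both cases, $B=Sub_k(H)$, where the subdivided edges are the chosen segments.
A component of $G-V(H)$ that meets $B$ contains the interior of one of these segments,
and avoids its ends. By Claim 2, it is a tree with no $k$-path.
Thus $G\in {\cal H}'_k$.

Conversely, let $G\in {\cal H}'_k$, and let $C$ be a cycle of $G$.
It lies in a block $B=Sub_k(H)$ as in (i) and (ii),
and consists of some number $p$ of subdivided edges.
So $C$ has order $pk\geq k$, and contains exactly $p$ vertices of $H$.
Let $P$ be a $k$-path of $G$ through a vertex $w$ in $V(C)\setminus V(H)$.
By (ii), the path $P$ meets $V(H)$.
A shortest subpath of $P$ from $w$ to $V(H)$ stays within $B$.
Therefore, it follows the subdivided edge containing $w$, and ends on $C$.
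This shows that $V(C)\cap V(H)$ meets every $k$-path that meets $C$,
and Lemma \ref{lemmareduce} gives $G\in {\cal G}'_k$. $\Box$

\medskip

\noindent For $k=3$, we have ${\cal G}'_3={\cal G}_3$, and condition (ii) says
that no vertex in $V(B)\setminus V(H)$ is a cutvertex of $G$.
This is the description of ${\cal G}_3$ in \cite[Theorem 5]{bor}.

\section{Conclusion}

In the proof of ${\cal G}'_k\subseteq {\cal H}'_k$,
the equality of $\nu_k$ and $\tau_k$ was used only through Lemma \ref{lemmacount}.
Hence, for odd $k\geq 3$, every minimal forbidden induced subgraph for ${\cal G}_k$
of girth at least $k$ has a cycle that misses at most $k-1$ of its vertices.
This bound is attained.
Take a cycle of order $k$, and attach a pendant path of length $(k-1)/2$
at each of two vertices at distance $(k-1)/2$.
These two legs exclude all residues, so the graph is not in ${\cal G}_k$,
whereas all its proper induced subgraphs are in ${\cal H}'_k$.

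Lemma \ref{lemmarank} holds for both parities of $k$,
and the proof of Lemma \ref{lemmalegs} uses the parity only in its last paragraph.
For even $k$, that proof still gives the conclusion of Lemma \ref{lemmalegs}
for all legs of length less than $k/2$.
With the distance estimate in Claim 2, it follows for every $k\geq 3$
that a graph in ${\cal G}_k$ consisting of a cycle of order $pk$
and pendant paths of length less than $k/2$ satisfies $\nu_k=\tau_k=p$.
So the dimension argument also replaces the case analysis in \cite[Lemma 2.7]{lw}.

Finally, Lemma \ref{lemmalegs} allows $G$ to have short cycles.
It may therefore be of use for the two conjectures in \cite{bor},
which state that ${\cal G}_k$ can be recognized in polynomial time for fixed $k$,
and that ${\cal G}_k$ is closed under taking arbitrary subgraphs.

\end{document}
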